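\documentclass[onecolumn,aps,prx,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,bm,bbm,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{A}}
\newcommand{\dint}{d_{\mathrm{int}}}

\begin{document}
\title{Optimal depth--sample trade-offs in randomized measurement of fermionic observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermionic classical shadows estimate Majorana strings from few copies of a state, but on a line of qubits they use deep circuits. The adaptive-depth protocol of Bian and Wu lowers the depth to $\max\{r^2/\log n,r\}$ for strings of interaction distance $r$ on $n$ modes, with a guarantee that rests on a numerically observed assumption. We determine the optimal relation between depth and sample complexity, without such assumptions and for every fixed degree $2k$. Matchgate circuits of depth $\Ord(r)$ achieve error $\varepsilon$ with $\Ord(r^k/\varepsilon^2)$ copies, independently of $n$. This depth is necessary even for arbitrary gates: below a constant fraction of $r$, unitary circuits need $\Theta(r^{2k}/\varepsilon^2)$ copies, as many as single-qubit measurements. Mid-circuit measurements remove this threshold, and the optimal number of copies at depth $d$ becomes $\Theta\big((r^2/\min\{d+1,r\})^k/\varepsilon^2\big)$. The lower bound allows unlimited ancillas, feedforward and adaptivity. It follows from a new operator-norm Khintchine inequality for anticommuting unitaries.
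\end{abstract}
\maketitle

\section{Introduction}

A quantum simulation of interacting fermions usually ends with the estimation of many expectation values, such as the terms of a Hamiltonian or the entries of a reduced density matrix. Two resources limit this step: the number of copies of the state and the depth of the measurement circuit.

Classical shadows~\cite{HKP} estimate many observables from one set of randomized measurements. Their fermionic version (FCS) uses random matchgate circuits and estimates a Majorana string of degree $2k$ on $n$ modes from $\Ord(n^k/\varepsilon^2)$ copies~\cite{Bonet,ZRM,Wan}. This rate was recently extended to all bounded observables of that degree~\cite{West1}. King et al.~\cite{King} proved that it is optimal among single-copy measurements, but their bound does not involve the depth. On a line, FCS uses linear depth, and matchgate designs cannot be formed faster~\cite{Grevink,West2}. Better connectivity helps. Depth $\Ord(\sqrt n)$ suffices on a square lattice for the joint measurement of Ref.~\cite{Majsak}, and matchgate 3-designs have logarithmic depth with all-to-all gates~\cite{West3}. The lower bounds for designs do not settle the estimation problem, because a good measurement need not be a design.

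Bian and Wu~\cite{BW} proposed adaptive-depth fermionic classical shadows (ADFCS), which match the depth of a random brickwork circuit to the interaction distance $r$ of the observable. For degree two they obtain $\Ord(n/\varepsilon^2)$ copies, up to logarithms, at depth $\Theta(\max\{r^2/\log n,r\})$. The result assumes a sign pattern seen in numerical data, and its extension to higher degree uses a fitted formula. This leaves the following question:
\begin{center}
\textit{How many copies does the best depth-$d$ measurement need for Majorana strings of interaction distance $r$?}
\end{center}

In this work we answer it, up to constant factors, for Jordan--Wigner qubits on a line. Table~\ref{tab} summarizes the answer. A block version of FCS improves both the depth and the sample bound of ADFCS. Among unitary circuits, shallower measurements give no gain over depth zero. With mid-circuit measurements, the sample complexity instead falls as $d^{-k}$ until it reaches the single-copy limit.

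\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Measurement & Depth & $\varepsilon^2\times$ copies\\ \hline
FCS~\cite{ZRM,Wan} & $\Ord(n)$ & $\Ord(n^k)$\\
ADFCS~\cite{BW} ($k=1$, conditional) & $\Theta(\max\{r^2/\log n,r\})$ & $\widetilde{\Ord}(n)$\\ \hline
Block matchgate circuits & $2k(r+1)$ & $\Theta(r^k)$\\
Best unitary circuits & $d\le r/(16k)$ & $\Theta(r^{2k})$\\
Best dynamic circuits & any $d$ & $\Theta\big((r^2/\min\{d+1,r\})^k\big)$\\ \hline
\end{tabular}
\caption{Estimation of Majorana strings of degree $2k$ and interaction distance at most $r$ on a line. The last three rows are Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

Our protocols combine known ingredients: random Majorana matchings~\cite{Bonet,ZRM}, block-local measurements~\cite{Ippoliti}, biased Pauli measurements~\cite{Hadfield} and teleportation~\cite{Bennett}. The main work lies in the lower bounds. A standard argument~\cite{CCHL,CGY,King} reduces them to a sum of squared Majorana expectation values, whose maximum over all states defines the commutation index~\cite{King,Anschuetz}. We need a bound on this sum that depends on the entanglement of the state and not on the number of modes. Theorem~\ref{thm:khin} supplies it. To our knowledge, both that inequality and the depth-dependent lower bounds are new.

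\section{Preliminary}

\noindent\textbf{Notations.}
We write $[m]=\{1,\dots,m\}$ and use natural logarithms. The symbol $\|\cdot\|$ is the operator norm for operators and the Euclidean norm for vectors and coefficient tensors. The normalized trace is $\tau$, so $\tau(\id)=1$. The integer $k\ge1$ is fixed, and implied constants depend only on $k$.

\vspace{8pt}
\noindent\textbf{Majorana operators and matchgate circuits.}
On $n$ qubits, let $\gamma_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $\gamma_{2j}=Z_1\cdots Z_{j-1}Y_j$. A set $S=\{i_1<\dots<i_{2k}\}\subseteq[2n]$ defines the Hermitian string $\Gamma_S=\ii^k\gamma_{i_1}\cdots\gamma_{i_{2k}}$. Its interaction distance~\cite{BW} is $\dint(S)=\max_j(i_{j+1}-i_j)$. We treat the family
\begin{equation}
\Fcal_{k,r}=\{S:\ |S|=2k,\ \ i_{2j}-i_{2j-1}\le r\ \text{ for all } j\in[k]\},
\end{equation}
which contains every $S$ of size $2k$ with $\dint(S)\le r$. Our upper bounds hold on all of $\Fcal_{k,r}$. Our lower bounds use only strings with $\dint(S)\le r$.

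The Clifford matchgate $\exp(\pi\gamma_a\gamma_{a+1}/4)$ exchanges $\gamma_a$ and $\gamma_{a+1}$ up to sign. It acts on one qubit for odd $a$ and on two neighboring qubits for even $a$. Odd--even transposition sorting realizes any permutation of $L$ items on a line in $L$ rounds~\cite{Knuth}. Hence any permutation of the Majoranas on $\ell$ consecutive qubits needs at most $\ell$ rounds of two-qubit gates, each of which splits into two layers. Following it by a computational-basis measurement, we can measure all bilinears $\ii\gamma_a\gamma_b$ of any perfect matching with a brickwork matchgate circuit of depth $2\ell$.

\vspace{8pt}
\noindent\textbf{Shadow protocols and circuit models.}
A protocol measures $N$ copies of an unknown state $\rho$ one at a time. Each measurement may depend on random bits and on all earlier outcomes. The protocol is then given $S\in\Fcal_{k,r}$ and must estimate $\Tr(\rho\Gamma_S)$ within $\varepsilon$ with probability at least $2/3$. Depth counts layers of two-qubit gates. We consider two models.

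A \emph{unitary} measurement applies $d$ layers of disjoint nearest-neighbor gates to the $n$ qubits, with free single-qubit gates, and reads out the computational basis. The gates need not be matchgates or Clifford gates.

A \emph{dynamic} measurement may also place any number of ancillas at each site, initially unentangled between sites. Each of its $d$ layers has at most one two-qubit gate across each bond. Between layers, arbitrary operations and measurements within sites are allowed, and every choice may depend on all earlier outcomes.

Let $N_{\mathrm U}(d)$ and $N_{\mathrm D}(d)$ be the least numbers of copies in the two models. Clearly $N_{\mathrm D}(d)\le N_{\mathrm U}(d)$.

We will use the multivariate Golden--Thompson inequality in the following form.

\begin{lemma}[Ref.~\cite{SBT}, Corollary 3.3 with $p=2$]\label{lem:GT}
Let $H_1,\dots,H_q$ be Hermitian matrices. For real $s$, put $z=(1+\ii s)/2$ and $G_s=e^{zH_1}\cdots e^{zH_q}$. Then
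\begin{equation}
\log\tau\big(e^{H_1+\dots+H_q}\big)\le\int_{\mathbb R}\beta(s)\log\tau(G_sG_s^\dagger)\,ds,
\qquad \beta(s)=\frac{\pi}{4\cosh^2(\pi s/2)}.
\end{equation}
\end{lemma}

The function $\beta$ is a probability density. Since $\int_0^\infty u\cosh^{-2}(u)\,du=\log2$, it satisfies
\begin{equation}\label{eq:kappa}
\int_{\mathbb R}|s|\beta(s)\,ds=\frac{2\log2}{\pi}<\frac12 .
\end{equation}

\section{Depth-optimal fermionic classical shadows}

\begin{theorem}\label{thm:main}
Let $8k\le r\le2n$, $0<\varepsilon\le1/6$ and $d\ge0$. Then
\begin{align}
N_{\mathrm U}(d)&=\begin{cases}\Theta(r^{2k}/\varepsilon^2),& d\le r/(16k),\\[2pt] \Theta(r^{k}/\varepsilon^2),& d\ge 2k(r+1),\end{cases}\label{eq:U}\\[4pt]
N_{\mathrm D}(d)&=\Theta\left(\frac1{\varepsilon^2}\left(\frac{r^2}{\min\{d+1,r\}}\right)^{k}\right).\label{eq:D}
\end{align}
The upper bounds hold for every state and use nonadaptive Clifford circuits. The second case of Eq.~\eqref{eq:U} uses only matchgates. Equation~\eqref{eq:D} is attained with one round of mid-circuit measurements, without ancillas or feedforward.
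\end{theorem}

We describe the protocols first and then prove the two lower bounds.

\subsection{Variance analysis}

Each of our protocols measures a random commuting set of Pauli operators. A round \emph{hits} $S$ if $\Gamma_S$ is a product of measured operators, up to sign. It then yields a sample $x=\pm1$ with mean $\Tr(\rho\Gamma_S)$. Let $\alpha_S$ be the probability of a hit. The shadow estimator, equal to $x/\alpha_S$ on a hit and to zero otherwise, is unbiased and has variance at most $1/\alpha_S$ for every $\rho$.

One can also average $x$ over the hits, which does not require knowing $\alpha_S$. If there are $h$ hits in $N$ rounds, Hoeffding's inequality bounds the probability of an error above $\varepsilon$ by $2e^{-h\varepsilon^2/2}$. Averaging over the binomial variable $h$ gives
\begin{equation}\label{eq:hoeff}
\Pr[\text{error}>\varepsilon]\le2\big(1-\alpha_S(1-e^{-\varepsilon^2/2})\big)^N\le2e^{-N\alpha_S\varepsilon^2/4}.
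\end{equation}
Thus $\Ord(1/(\alpha_S\varepsilon^2))$ copies suffice. Estimating $M$ strings simultaneously costs a further factor $\Ord(\log 2M)$.

\subsection{Measurement protocols at a given depth}

Put $\ell=k(r+1)$. A \emph{random segmentation} cuts every $\ell$-th bond of the line, starting from a uniformly random offset. We use three protocols.

\begin{enumerate}
\item[(A)] Draw a random segmentation. In each segment, independently, measure a uniformly random perfect matching of the Majoranas.
\item[(B)] Independently measure each qubit in the basis $X$, $Y$ or $Z$, with probabilities $1/(2r)$, $1/(2r)$ and $1-1/r$.
\item[(C)] Fix an integer $1\le w\le\ell$ and draw a random segmentation. Divide each segment into cells of $w$ qubits, of which the last may be shorter. In each segment, independently, declare $2k$ uniformly random cells \emph{active}, or all cells if there are fewer. Measure a uniformly random perfect matching of the Majoranas in the active cells of the segment, and measure $Z$ on its other qubits.
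\end{enumerate}

The active cells in (C) can be far apart. The qubits between them are measured first and then serve as a teleportation channel.

\begin{lemma}\label{lem:prot}
Let $r\ge3$ and $S\in\Fcal_{k,r}$. Protocol (A) has matchgate depth at most $2\ell$, protocol (B) has depth zero, and protocol (C) has dynamic depth at most $52k^2w$. Their hit probabilities satisfy
\begin{equation}
\alpha^{(A)}_S\ge\frac12(2\ell)^{-k},\qquad
\alpha^{(B)}_S\ge(4r)^{-2k},\qquad
\alpha^{(C)}_S\ge\frac12\left(\frac{w}{16k\ell^2}\right)^k .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:prot}. Protocols (A) and (B) give the upper bounds in Eq.~\eqref{eq:U}. For Eq.~\eqref{eq:D}, use (B) if $d<52k^2$. Otherwise use (C) with $w=\min\{\lfloor d/(52k^2)\rfloor,\ell\}$.

\subsection{Lower bound for unitary circuits}

Let $b=\lfloor r/(8k)\rfloor$, so that $b\ge r/(16k)$. For $j\in[2k]$, let the block $B_j$ consist of the qubits $(2j-2)b+1,\dots,(2j-1)b$. Consecutive blocks are separated by $b$ qubits. Let $\Scal$ be the family of the $(2b)^{2k}$ sets with exactly one Majorana index in each block. All these indices lie in $[r]$, so $\dint(S)\le r$ for $S\in\Scal$.

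Let $\hat\gamma^j_1,\dots,\hat\gamma^j_{2b}$ be the Jordan--Wigner operators of $B_j$ viewed as a chain of its own, and let $Z_{B_j}$ be the product of its $Z$ operators. Set $A^j_a=\ii\hat\gamma^j_aZ_{B_j}$ for odd $j$ and $A^j_a=\hat\gamma^j_a$ for even $j$. For each $j$, the $A^j_a$ are anticommuting Hermitian unitaries. Multiplying out the Jordan--Wigner strings shows that every $S\in\Scal$ has the form
\begin{equation}\label{eq:factor}
\Gamma_S=A_{\bm a}\otimes W,\qquad A_{\bm a}=A^1_{a_1}\otimes\dots\otimes A^{2k}_{a_{2k}}.
\end{equation}
Here $W$ is the product of $Z$ over the gaps between $B_{2j-1}$ and $B_{2j}$ for $j\in[k]$. It does not depend on $S$.

\begin{lemma}\label{lem:LeCam}
Suppose every allowed measurement can be refined into rank-one outcomes, proportional to $|\psi\rangle\langle\psi|$ for unit vectors $\psi$ that satisfy $\sum_{S\in\Scal}\langle\psi|\Gamma_S|\psi\rangle^2\le F$. Then every protocol needs
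\begin{equation}
N\ge\frac{2|\Scal|}{81F\varepsilon^2}.
\end{equation}
\end{lemma}

This is the reduction of Refs.~\cite{CCHL,CGY,King}. Appendix~\ref{app:LeCam} gives a proof.

In the unitary model, $\psi=U^\dagger|x\rangle$ for a depth-$d$ circuit $U$ and a basis state $|x\rangle$. If $d\le r/(16k)$, then $2d\le b$ and the blocks have disjoint light cones. The marginal of $\psi$ on the blocks is then a product state, so the Gram matrix of the vectors $A_{\bm a}\psi$ is
\begin{equation}
G=\bigotimes_{j=1}^{2k}G^j,\qquad G^j_{aa'}=\langle\psi|A^j_aA^j_{a'}|\psi\rangle .
\end{equation}
By anticommutation, $G^j=\id+\ii\Omega^j$ with $\Omega^j$ real and antisymmetric. Its spectrum is nonnegative and symmetric about $1$, so $\|G^j\|\le2$. Since $W\psi$ is a unit vector,
\begin{equation}\label{eq:Bessel}
\sum_{S\in\Scal}\langle\psi|\Gamma_S|\psi\rangle^2=\sum_{\bm a}|\langle W\psi|A_{\bm a}\psi\rangle|^2\le\|G\|\le4^k .
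\end{equation}
Lemma~\ref{lem:LeCam} gives $N_{\mathrm U}(d)\ge2b^{2k}/(81\varepsilon^2)$. This proves the first case of Eq.~\eqref{eq:U}.

\subsection{Lower bound for dynamic circuits}

Dynamic circuits can correlate distant blocks, so the light-cone argument fails. They still create only limited entanglement. The next inequality turns this limit into a bound on Majorana correlations.

\begin{theorem}\label{thm:khin}
Let $A_1,\dots,A_m$ be anticommuting Hermitian unitary matrices. Let $Y_1,\dots,Y_m$ be linear maps from $\mathbb C^\chi$ to a finite-dimensional Hilbert space. Then
\begin{equation}\label{eq:khin}
\Big\|\sum_{a=1}^mA_a\otimes Y_a\Big\|^2\le2048\log(2\chi)\sum_{a=1}^m\|Y_a\|^2 .
\end{equation}
\end{theorem}

The logarithm is necessary. For even $m$ and $Y_a=A_a=\gamma_a$ on $m/2$ qubits, the left side is $m^2$ and $\chi=2^{m/2}$. The noncommutative Khintchine inequality~\cite{LPP} gives a similar factor for the average norm of a sum with random signs. Equation~\eqref{eq:khin} is instead a worst-case bound over all states of the anticommuting system, whose dimension may be far larger than $\chi$. We prove it in Appendix~\ref{app:khin}. Appendix~\ref{app:multi} deduces the following consequence.

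\begin{lemma}\label{lem:multi}
Let $\psi$ be a unit vector on $q$ blocks and a remaining system, and suppose its marginal on each block has rank at most $\chi$. Let $(A^j_a)_a$ be anticommuting Hermitian unitaries on block $j$, and let $W$ be a Hermitian unitary on the remaining system. Then
\begin{equation}
\sum_{\bm a}\langle\psi|A^1_{a_1}\otimes\dots\otimes A^q_{a_q}\otimes W|\psi\rangle^2\le K_q\,\big(\log(2\chi)\big)^{\lfloor q/2\rfloor},
\end{equation}
where $K_q$ depends only on $q$.
\end{lemma}

Consider a dynamic measurement of depth $d$. Refine it by recording the Kraus operator of every single-site operation and by measuring everything in a product basis at the end. The protocol may ignore these extra records. Each branch is then a linear functional on the $n$ data qubits, proportional to some $\langle\psi|$. It is a fixed product of single-site operators and two-qubit gates, contracted with product vectors.

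At most $2d$ of these gates cross the boundary of $B_j$, and each is a sum of at most four product operators. The marginal of $\psi$ on $B_j$ therefore has rank at most
\begin{equation}
\chi=\min\{16^d,2^b\}.
\end{equation}
By Eq.~\eqref{eq:factor} and Lemma~\ref{lem:multi} with $q=2k$, we may take $F=\Ord(\min\{d+1,r\}^k)$ in Lemma~\ref{lem:LeCam}. As $|\Scal|=\Theta(r^{2k})$, this is the lower bound in Eq.~\eqref{eq:D}. The inequality $N_{\mathrm U}\ge N_{\mathrm D}$ then gives the second case of Eq.~\eqref{eq:U}. This completes the proof of Theorem~\ref{thm:main}.

\section{Applications}

We first return to the goal of Ref.~\cite{BW}, which was to keep the sample complexity of FCS at the smallest depth.

\begin{corollary}
Consider protocols for $\Fcal_{k,r}$ that use $\Ord(n^k/\varepsilon^2)$ copies, where $8k\le r\le 2n$. If $r=\Ord(\sqrt n)$, depth zero suffices. If $r=\omega(\sqrt n)$, the least depth is $\Theta(r)$ for unitary circuits and $\Theta(r^2/n)$ for dynamic circuits.
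\end{corollary}

This follows by comparing Eqs.~\eqref{eq:U} and~\eqref{eq:D} with $n^k/\varepsilon^2$. For example, take the terms of a Kitaev chain with hopping and pairing of range $r=n^{3/4}$. ADFCS prescribes depth of order $n^{3/2}/\log n$, which exceeds the $\Ord(n)$ depth of FCS itself. The optimal depths are $\Theta(n^{3/4})$ and $\Theta(n^{1/2})$.

The case $r=2n$ covers all strings of degree $2k$ and is the setting of $k$-body reduced density matrices. At depth $1\le d\le n$, dynamic circuits need $\Theta(n^{2k}/(d^k\varepsilon^2))$ copies. This exceeds the bound of Ref.~\cite{King} by a factor of order $(n/d)^k$. The lower bounds also extend to two dimensions.

\begin{corollary}
Place $n=L^2$ qubits on a square lattice, with $L\ge4k$ and the Jordan--Wigner order running row by row. For the family of all degree-$2k$ strings, dynamic circuits of depth $d\ge1$ need $\Omega\big((n^{3/2}/d)^k/\varepsilon^2\big)$ copies. Unitary circuits of depth $d\le\lfloor L/(4k)\rfloor/2$ need $\Omega(n^{2k}/\varepsilon^2)$ copies.
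\end{corollary}

\begin{proof}
Take $2k$ blocks of $\lfloor L/(4k)\rfloor$ consecutive rows, separated by the same number of rows. They are intervals in the Jordan--Wigner order, so Eq.~\eqref{eq:factor} holds, and $|\Scal|=\Theta(n^{2k})$. At most $2L$ bonds leave each block, so Lemma~\ref{lem:multi} applies with $\chi=16^{Ld}$. In the unitary case the light cones are disjoint and Eq.~\eqref{eq:Bessel} applies. Lemma~\ref{lem:LeCam} gives both claims.
\end{proof}

Depth $\Omega(\sqrt n)$ is thus necessary for the FCS rate on a square lattice, even with ancillas and feedforward. The depth $\Ord(\sqrt n\log n)$ that Ref.~\cite{West3} achieves there is optimal for this task up to the logarithm.

\section{Conclusion}

We have found the optimal sample complexity of estimating Majorana strings at limited depth on a line. For interaction distance $r$ and degree $2k$, matchgate circuits of depth $\Ord(r)$ reach the single-copy limit $r^k/\varepsilon^2$. Unitary circuits show a threshold at depth $\Theta(r)$, below which entangling gates do not improve the scaling. Dynamic circuits interpolate between the two regimes, and a single round of mid-circuit measurements is already optimal.

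Our protocols replace the Haar-random brickwork ensemble of Ref.~\cite{BW}, and we make no claim about the sign assumption used there. The results concern noiseless circuits, the Jordan--Wigner encoding and fixed $k$. We have not optimized the constants. The behavior of unitary circuits between depths $r/(16k)$ and $2k(r+1)$ remains open.

\appendix

\section{Hit probabilities and depths of the protocols}\label{app:prot}

\begin{proof}[Proof of Lemma~\ref{lem:prot}]
The indices $i_{2j-1}$ and $i_{2j}$ lie on qubits separated by at most $(r+1)/2$ bonds. Each bond is cut with probability $1/\ell$. With probability at least $1-k(r+1)/(2\ell)=1/2$, none of the $k$ pairs is separated. Every segment then contains an even number of indices of $S$. We also note that a uniformly random perfect matching of $L$ points contains $h$ prescribed disjoint pairs with probability $\prod_{i=1}^h(L-2i+1)^{-1}\ge L^{-h}$.

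\emph{Protocol (A).} A segment containing $2h$ indices of $S$ matches them among themselves with probability at least $(2\ell)^{-h}$. The segments are independent and the values of $h$ sum to $k$, which gives the bound on $\alpha_S^{(A)}$. All segments are measured in parallel in depth $2\ell$.

\emph{Protocol (B).} The Pauli string $\Gamma_S$ has at most $2k$ letters $X$ or $Y$. Its support lies in the $k$ qubit intervals spanned by the pairs, each of which has at most $r$ qubits. Hence
\[
\alpha^{(B)}_S\ge(2r)^{-2k}(1-1/r)^{kr}\ge(4r)^{-2k}.
\]

\emph{Protocol (C).} A segment has at most $2\ell/w$ cells. If it contains $2h$ indices of $S$, they occupy at most $2h$ cells, which are all active with probability at least $(w/2\ell)^{2h}$. There are at most $4kw$ active Majoranas, so the indices are then matched among themselves with probability at least $(4kw)^{-h}$. Multiplying over segments gives the bound on $\alpha_S^{(C)}$.

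It remains to implement (C) within one segment. First measure $Z$ on all inactive qubits. Consider the shorter chain obtained by deleting them. A bilinear $\ii\gamma_a\gamma_{a'}$ of active Majoranas equals the corresponding bilinear of the shorter chain, times $Z$ operators whose values are now known. It therefore suffices to bring the active qubits together in their original order and measure the matching on that chain.

Suppose a register of $u\le2kw$ consecutive active qubits is followed by $g$ measured qubits and then by the next active cell. Write $g=2up+s$ with $0\le s<2u$.
\begin{enumerate}
\item Move the register past $s$ qubits with SWAP gates. This permutes fewer than $3u$ consecutive qubits and takes depth at most $3u$.
\item Call the register $G_0$, and split the remaining gap into groups $G_1,\dots,G_{2p}$ of $u$ qubits. For all $i\in[p]$ in parallel, create $u$ Bell pairs between $G_{2i-1}$ and $G_{2i}$.
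\item For all $i\in[p]$ in parallel, rotate the $u$ pairs of corresponding qubits of $G_{2i-2}$ and $G_{2i-1}$ from the Bell basis to the computational basis.
\end{enumerate}
Each of the last two steps interleaves two adjacent groups, applies one layer of gates, and undoes the interleaving. This takes depth at most $4u+1\le5u$. Once $G_0,\dots,G_{2p-1}$ are read out, $G_{2p}$ holds the register up to a known Pauli operator~\cite{Bennett}. No later gate touches those groups, so their readout can wait until the end.

The register is now adjacent to the next active cell, at a cost of depth at most $13u$. Absorb that cell and repeat. There are at most $2k-1$ repetitions, and the final matching takes depth at most $4kw$. The total is at most $26kw(2k-1)+4kw\le52k^2w$.

All gates are Clifford gates. The teleportation byproducts, and the known initial values of the measured qubits, therefore only flip output bits in a way that can be computed afterwards. Neither reset nor feedforward is needed.
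\end{proof}

\section{Bounding the sample complexity by squared correlators}\label{app:LeCam}

\begin{proof}[Proof of Lemma~\ref{lem:LeCam}]
Let $\rho_0=\id/2^n$ and $\rho_S=(\id+3\varepsilon\Gamma_S)/2^n$. Both states commute with the fermionic parity. Let $P_0$ and $P_S$ be the distributions of the full record of the protocol on these states.

Fix a round and the record before it. If outcome $x$ has probability $p_x$ under $\rho_0$, it has probability $p_x(1+3\varepsilon f_{x,S})$ under $\rho_S$, where $f_{x,S}=\langle\psi_x|\Gamma_S|\psi_x\rangle$. Moreover, $\sum_xp_xf_{x,S}=\tau(\Gamma_S)=0$. Since $-\log(1+y)\le-y+y^2$ for $|y|\le1/2$, the relative entropy of this round is
\[
-\sum_xp_x\log(1+3\varepsilon f_{x,S})\le9\varepsilon^2\sum_xp_xf_{x,S}^2 .
\]
Its average over $S\in\Scal$ is at most $9\varepsilon^2F/|\Scal|$. In the chain rule for $D(P_0\|P_S)$, earlier records are drawn from $P_0$, which does not depend on $S$. Hence some $S$ satisfies $D(P_0\|P_S)\le9N\varepsilon^2F/|\Scal|$.

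The expectation values of $\Gamma_S$ in the two states differ by $3\varepsilon$. A successful protocol thus forces total variation distance at least $1/3$ between $P_0$ and $P_S$. Pinsker's inequality gives $D(P_0\|P_S)\ge2/9$, and the claim follows.
\end{proof}

\section{Proof of the Khintchine inequality}\label{app:khin}

We first treat Hermitian $\chi\times\chi$ coefficients. The idea is to charge the correlation of each generator with the second system to a conditional mutual information. These charges add up to $\Ord(\log2\chi)$. An error term remains, but it is bounded by a small multiple of the quantity being estimated and can be absorbed.

\subsection{Reduction to a symmetric state}

On $m$ qubits let $g_a=Z_1\cdots Z_{a-1}X_a$. For $C\subseteq[m]$, let $\Cl_C$ be the algebra generated by $\{g_c:c\in C\}$, and put $\Cl=\Cl_{[m]}$. The $2^m$ monomials in the $g_a$ are distinct Pauli strings up to phase, so they represent the Clifford algebra faithfully. Define
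\begin{equation}
\nu=\sup\Big\{\Big\|\sum_ag_a\otimes Y_a\Big\|^2:\ Y_a=Y_a^\dagger\in M_\chi(\mathbb C),\ \sum_a\|Y_a\|^2\le1\Big\}\le m .
\end{equation}
Representations are contractive, so the bound $\nu$ also holds for any other family of at most $m$ anticommuting Hermitian unitaries. We will show that $\nu\le512\log(2\chi)$.

In this appendix a \emph{density} is a positive definite matrix $\rho$ with $\tau(\rho)=1$. For a density $\rho\in\Cl\otimes M_\chi(\mathbb C)$ and Hermitian unitaries $U_a\in M_\chi(\mathbb C)$, put $\sigma_a=\tau(\rho\,g_a\otimes U_a)$. Then
\begin{equation}\label{eq:dual}
\nu=\sup_{\rho,\,U}\|\sigma\|^2 .
\end{equation}
Indeed, $\|\sigma\|^2=\tau(\rho\sum_ag_a\otimes\sigma_aU_a)\le\sqrt\nu\,\|\sigma\|$. Conversely, given $\rho$, choose each $U_a$ to maximize $\sigma_a$. Hermitian contractions are convex combinations of Hermitian unitaries, so
\[
\Big|\tau\Big(\rho\sum_ag_a\otimes Y_a\Big)\Big|\le\sum_a\sigma_a\|Y_a\|\le\|\sigma\|
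\]
whenever $\sum_a\|Y_a\|^2\le1$. The supremum of the left side over $\rho$ is the operator norm.

Fix $\rho$ and $U$, and let $Z=Z_1\cdots Z_m$. We double the second system to $R=\mathbb C^\chi\oplus\mathbb C^\chi$ and replace
\begin{equation}\label{eq:double}
\rho\to\rho\oplus Z\rho Z,\qquad U_a\to U_a\oplus(-U_a).
\end{equation}
This leaves $\sigma$ unchanged. Let $\tau_R$ be the normalized partial trace over $R$. After the replacement, $\tau_R(\rho)$ is an even element of $\Cl$, and each $\tau_R(U_a\rho)$ is odd. We omit tensor signs where the factors are clear.

\subsection{Conditional mutual information}

Let $\rho_{CR}$ be obtained from $\rho$ by deleting all monomials that contain some $g_a$ with $a\notin C$. This operation is the trace-preserving conditional expectation onto $\Cl_C\otimes M_{2\chi}(\mathbb C)$, so $\rho_{CR}$ is a density. Put $\rho_C=\tau_R(\rho_{CR})$, and write $Ca=C\cup\{a\}$. With $E(\omega)=\tau(\omega\log\omega)$, define for $a\notin C$
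\begin{equation}
I(a|C)=E(\rho_{CaR})+E(\rho_C)-E(\rho_{Ca})-E(\rho_{CR}).
\end{equation}
Along any ordering $a_1,\dots,a_m$ of $[m]$, these quantities telescope:
\begin{equation}\label{eq:chain}
\sum_{j=1}^mI(a_j|\{a_1,\dots,a_{j-1}\})=E(\rho)-E(\rho_{[m]})-E(\rho_{\emptyset R})\le2\log(2\chi).
\end{equation}
The middle expression is the ordinary mutual information between the $m$ qubits and $R$, which is at most $2\log\dim R$.

For real $s$, let $z=(1+\ii s)/2$ and define
\begin{equation}
V_s=\rho_C^{-z}\rho_{CR}\,\rho_C^{-\bar z},\qquad
w_a(s)=\tau_R(U_aV_s),\qquad
\xi_a(s)=\tau\big(\rho_{[m]}\,\ii g_aw_a(s)\big).
\end{equation}
Since $z+\bar z=1$, we have $\tau_R(V_s)=\id$. The operator $w_a(s)=\rho_C^{-z}\tau_R(U_a\rho_{CR})\rho_C^{-\bar z}$ is a Hermitian odd element of $\Cl_C$. It therefore anticommutes with $g_a$ for $a\notin C$, and $\xi_a(s)$ is real.

\begin{lemma}\label{lem:one}
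For $a\notin C$ and $|t|\le1$,
\begin{equation}\label{eq:one}
t\sigma_a\le I(a|C)+t^2+|t|\int\beta(s)\,|s|\,|\xi_a(s)|\,ds .
\end{equation}
In particular, $I(a|C)\ge0$.
\end{lemma}

\begin{proof}
Let $J=g_aU_a$, so that $J^2=\id$, and put
\[
H=\log\rho_{Ca}+tJ-\log\rho_C+\log\rho_{CR}.
\]
The Gibbs variational principle gives
\[
t\sigma_a-I(a|C)=\tau(\rho_{CaR}H)-E(\rho_{CaR})\le\log\tau(e^H).
\]
Applying Lemma~\ref{lem:GT} to the four terms of $H$, in the order written, yields
\begin{equation}\label{eq:GTused}
t\sigma_a-I(a|C)\le\int\beta(s)\log\tau\big(\rho_{Ca}\,e^{ztJ}\,V_s\,e^{\bar ztJ}\big)\,ds .
\end{equation}
Expand $e^{ztJ}=\cosh(zt)+\sinh(zt)J$. The operators $\rho_{Ca}$ and $J\rho_{Ca}J=g_a\rho_{Ca}g_a$ act trivially on $R$. Together with $\tau_R(V_s)=\id$, this gives
\[
\tau(\rho_{Ca}V_s)=\tau(\rho_{Ca}JV_sJ)=1 .
\]
The first cross term is
\[
\tau(\rho_{Ca}JV_s)=\tau\big(\rho_{Ca}\,g_aw_a(s)\big)=-\ii\xi_a(s),
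\]
where we used $g_aw_a(s)\in\Cl_{Ca}$. The second is its complex conjugate. Finally,
\[
|\cosh(zt)|^2+|\sinh(zt)|^2=\cosh t,\qquad 2\operatorname{Im}\big[\sinh(zt)\cosh(\bar zt)\big]=\sin(ts).
\]
The trace in Eq.~\eqref{eq:GTused} thus equals $\cosh t+\xi_a(s)\sin(ts)$. The bounds $\log x\le x-1$, $\cosh t-1\le t^2$ and $|\sin(ts)|\le|ts|$ prove Eq.~\eqref{eq:one}. Setting $t=0$ gives the last claim.
\end{proof}

\subsection{Absorbing the error term}

\begin{lemma}\label{lem:err}
For every $C$ and $s$, we have $\sum_{a\notin C}\xi_a(s)^2\le\nu$.
\end{lemma}

\begin{proof}
Write $w_a=w_a(s)$. For real numbers $(u_a)_{a\notin C}$,
\[
\sum_au_a\xi_a(s)\le\Big\|\sum_au_a\,\ii g_aw_a\Big\| .
\]
The operator $\Pi=\prod_{c\in C}Z_c$ anticommutes with $g_c$ for $c\in C$ and commutes with $g_a$ for $a\notin C$. Conjugation by $e^{-\ii\pi\Pi/4}$ therefore maps $\ii g_aw_a$ to $h_aw_a$, where $h_a=g_a\Pi$.

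The $h_a$ are anticommuting Hermitian unitaries, and they commute with $\Cl_C$. Multiplication is thus a $*$-homomorphism on the tensor product of their algebra with $\Cl_C$. Hence
\[
\Big\|\sum_au_a\,\ii g_aw_a\Big\|=\Big\|\sum_au_ah_aw_a\Big\|\le\Big\|\sum_au_ah_a\otimes w_a\Big\| .
\]
The map $\Psi(Y)=\tau_R(Y^{\mathsf T}V_s)$ is unital. It is completely positive because its Choi matrix is proportional to $V_s\ge0$. It is therefore completely contractive~\cite{Paulsen}. Since $w_a=\Psi(U_a^{\mathsf T})$,
\[
\Big\|\sum_au_ah_a\otimes w_a\Big\|\le\Big\|\sum_au_ah_a\otimes U_a^{\mathsf T}\Big\|\le\sqrt\nu\,\|u\| .
\]
In the last step, Eq.~\eqref{eq:double} makes the operator a direct sum of two opposite operators with $\chi\times\chi$ Hermitian coefficients. The definition of $\nu$ applies to each. Taking $u_a=\xi_a(s)$ proves the claim.
\end{proof}

Set $t=\sigma_a/4$ in Lemma~\ref{lem:one} and sum over $a\notin C$. By the Cauchy--Schwarz inequality, Eq.~\eqref{eq:dual} and Lemma~\ref{lem:err}, we have $\sum_{a\notin C}|\sigma_a||\xi_a(s)|\le\nu$. Equation~\eqref{eq:kappa} then gives
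\begin{equation}\label{eq:fixedC}
\frac3{16}\sum_{a\notin C}\sigma_a^2\le\sum_{a\notin C}I(a|C)+\frac\nu8 .
\end{equation}

Now choose $j$ uniformly from $\{0,\dots,\lceil m/4\rceil-1\}$, and let $C$ be a uniformly random set of size $j$. Each $a$ lies outside $C$ with probability at least $3/4$. Let $I_j\ge0$ be the average of $I(a|C)$ over $|C|=j$ and $a\notin C$. Averaging Eq.~\eqref{eq:chain} over orderings gives $\sum_{j=0}^{m-1}I_j\le2\log(2\chi)$. Therefore
\[
\Ebb\sum_{a\notin C}I(a|C)\le\frac{m}{\lceil m/4\rceil}\sum_{j=0}^{m-1}I_j\le8\log(2\chi).
\]
The average of Eq.~\eqref{eq:fixedC} now reads
\[
\frac9{64}\|\sigma\|^2\le8\log(2\chi)+\frac\nu8 .
\]
Take the supremum in Eq.~\eqref{eq:dual}. Since $\nu$ is finite, we conclude that
\begin{equation}\label{eq:nu}
\nu\le512\log(2\chi).
\end{equation}

\subsection{Rectangular coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:khin}]
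Let $Y_a:\mathbb C^\chi\to\mathcal K$. Let $G:\mathcal K\to\mathbb C^{\chi^2}$ have independent centered complex Gaussian entries with $\Ebb|G_{ij}|^2=\chi^{-2}$. Put $H=\sum_aA_a\otimes Y_a$ and $H_G=\sum_aA_a\otimes GY_a$. Since $\Ebb\,G^\dagger G=\id$, we have $H^\dagger H=\Ebb\,H_G^\dagger H_G$. Hence $\|H\|^2\le\Ebb\|H_G\|^2$.

Replacing each $GY_a$ by the Hermitian matrix
\[
\begin{pmatrix}0&(GY_a)^\dagger\\ GY_a&0\end{pmatrix}
\]
changes neither its norm nor that of $H_G$. These matrices have size $\chi+\chi^2\le2\chi^2$, so Eq.~\eqref{eq:nu} gives
\[
\|H_G\|^2\le1024\log(2\chi)\sum_a\|GY_a\|^2 .
\]
Let $P_a$ project onto the range of $Y_a$, which has dimension at most $\chi$. In an orthonormal basis of this range, every entry of $P_aG^\dagger GP_a-P_a$ has mean zero and variance $\chi^{-2}$. Its expected squared Frobenius norm is thus at most $1$. It follows that $\Ebb\|GP_a\|^2\le2$ and $\Ebb\|GY_a\|^2\le2\|Y_a\|^2$. This proves Eq.~\eqref{eq:khin}.
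\end{proof}

\section{Correlators between several blocks}\label{app:multi}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
For a real tensor $c$, define the Hermitian operator
\[
H_c=\sum_{\bm a}c_{\bm a}A_{\bm a},\qquad A_{\bm a}=A^1_{a_1}\otimes\dots\otimes A^q_{a_q}.
\]
Let $P=P_1\otimes\dots\otimes P_q$ be a product of projectors, each of rank at most $\chi$. Let $M_q$ be the supremum of $\|H_cP\|^2/\|c\|^2$ over all such data, with any numbers of generators, and put $M_0=1$. We prove by induction that
\begin{equation}\label{eq:Mq}
M_q\le K_q\big(\log(2\chi)\big)^{\lfloor q/2\rfloor}.
\end{equation}

\emph{Even $q$.} Write $H_c=\sum_aA^1_a\otimes H_a$, where $H_a$ acts on blocks $2,\dots,q$. Let $Y_a$ be the restriction of $H_a$ to the range of $P_2\otimes\dots\otimes P_q$. Its domain has dimension at most $\chi^{q-1}$, and $\sum_a\|Y_a\|^2\le M_{q-1}\|c\|^2$. Theorem~\ref{thm:khin} gives
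\begin{equation}\label{eq:even}
M_q\le2048\,q\log(2\chi)\,M_{q-1}.
\end{equation}

\emph{Odd $q$.} Here anticommutation cancels the leading terms of $H_c^2$. A similar cancellation underlies known estimates for fermionic reduced density matrices~\cite{Christiansen}. For $I\subseteq[q]$, let $H_{I,\bm e}$ be the operator on the blocks outside $I$ obtained by fixing the indices $\bm a_I=\bm e$ in $c$. Define
\[
Q_I=\sum_{\bm e}H_{I,\bm e}^2=\sum_{\bm a,\bm a':\ \bm a_I=\bm a'_I}c_{\bm a}c_{\bm a'}A_{\bm a}A_{\bm a'}\ \ge0 .
\]
By inclusion--exclusion,
\[
\sum_{I\subseteq[q]}(-1)^{|I|}Q_I=\sum_{\bm a,\bm a':\ a_j\ne a'_j\ \forall j}c_{\bm a}c_{\bm a'}A_{\bm a}A_{\bm a'}=0,
\]
because $A_{\bm a}$ and $A_{\bm a'}$ anticommute when they differ in all $q$ positions. Hence $H_c^2=Q_\emptyset\le\sum_{|I|\text{ odd}}Q_I$. Since $\|PQ_IP\|\le M_{q-|I|}\|c\|^2$, we obtain
\begin{equation}\label{eq:odd}
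M_q\le\sum_{i\text{ odd}}\binom qi M_{q-i}.
\end{equation}
Equations~\eqref{eq:even} and~\eqref{eq:odd}, with $\log(2\chi)\ge\log2$, prove Eq.~\eqref{eq:Mq}.

Finally, let $P_j$ project onto the support of the marginal of $\psi$ on block $j$, so that $P\psi=\psi$. Take $c_{\bm a}=\langle\psi|A_{\bm a}\otimes W|\psi\rangle$. Then
\[
\|c\|^2=\langle\psi|H_cP\otimes W|\psi\rangle\le\sqrt{M_q}\,\|c\|,
\]
and so $\|c\|^2\le M_q$.
\end{proof}

\end{document}
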